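# Necessary and sufficient conditions for convergence of the number of symbol comparisons used by QuickSort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be the number of symbol comparisons that QuickSort makes on $n$ independent words from a probabilistic source. Fill proved that $(S_n-\mathbf ES_n)/n$ converges in $L^p$ under a tameness condition on the source, and asked when it converges almost surely. We determine exactly which sources give each mode of convergence. Let $C$ be the cost of comparing two independent words. A limiting distribution exists if and only if $\mathbf EC^2<\infty$; otherwise no centering makes even a subsequence tight. For $p\ge2$, convergence holds in $L^p$ if and only if $\mathbf EC^p<\infty$. The limit always has moments of every order, and its variance is within absolute constant factors of $\mathbf EC^2$. Almost sure convergence holds if and only if $\mathbf EC^2<\infty$ and an explicit series condition is met. The condition $\mathbf E[C^2\ln\ln(C+2)]<\infty$ suffices for it, and the iterated logarithm is best possible.

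## 1. Introduction, review of related literature and summary

### 1.1. Introduction

Let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) *keys*, each an infinite string of symbols from an ordered alphabet $\Sigma$. Their common law is called the *source*. Hoare's QuickSort [9] compares a pivot with all the other keys and recurses on the two resulting sublists. Two keys are compared by reading both until they first differ, and each position read counts as one *symbol comparison*.

Write $K_n$ and $S_n$ for the numbers of key comparisons and symbol comparisons used to sort $X_1,\ldots,X_n$. We use the *natural coupling*, in which the pivot of each sublist is its earliest key. Let $N$ be a unit-rate Poisson process independent of the keys, and put $K(t):=K_{N(t)}$ and $S(t):=S_{N(t)}$. Our subject is the convergence of
$$Y(t):=\frac{S(t)-\mathbf ES(t)}t\qquad\text{and}\qquad Y_n:=\frac{S_n-\mathbf ES_n}n .$$
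If the means are infinite, we regard these quantities as not converging.

Let $C$ be the number of symbol comparisons needed to compare $X_1$ with $X_2$. If $p_w$ is the probability that a key begins with the string $w$, then
$$q_k:=\mathbf P(C>k)=\sum_{w\in\Sigma^k}p_w^2,\qquad k\ge0. \tag{1.1}$$

### 1.2. Review of closely related literature

Régnier [13] used a martingale to show that $(K_n-\mathbf EK_n)/(n+1)$ converges almost surely and in every $L^p$. Rösler [15] characterized the limit law by a fixed-point equation.

The study of $S_n$ began with Fill and Janson [5], who treated fair bits. They introduced the decomposition by prefixes on which we rely, and combined it with Rosenthal's inequality. Vallée, Clément, Fill and Flajolet [17] found the asymptotics of $\mathbf ES_n$ for general classes of sources. Seidel [16] computed the expected cost for a fixed set of strings.

The closest work is that of Fill [4]. His Theorem 3.1 states that $Y(t)$ converges in $L^p$, for a given $p\ge2$, if
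$$\sum_{k\ge0}q_k^{1/p}<\infty. \tag{1.2}$$
His Theorem 4.1 gives the same for $Y_n$ if (1.2) holds with some $p'>p$ in place of $p$. His Remark 3.2(f) asks for conditions giving almost sure convergence. Under (1.2) with $p=2$, Bindjeme and Fill [2] proved that the limit is nondegenerate, by showing that the contributions of different prefixes are nonnegatively correlated.

For QuickSelect, almost sure convergence was proved by Fill and Nakama [7], and finer fluctuations were studied in [6, 10]. For QuickSort, we know of no later weakening of (1.2) and no answer to Fill's question.

### 1.3. Summary

We assume only that the keys are almost surely distinct. The following statements hold in both continuous and discrete time.

1. There is a limiting distribution if and only if $\mathbf EC^2<\infty$.
2. For $1\le p<\infty$, there is convergence in $L^p$ if and only if $\mathbf EC^{\max(p,2)}<\infty$.
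3. There is almost sure convergence if and only if $\mathbf EC^2<\infty$ and
$$\sum_{m\ge0}\exp(-\varepsilon/v_m)<\infty\quad\text{for every }\varepsilon>0,\qquad\text{where}\quad v_m:=\sum_{w:\ |w|<2^m,\ p_w\le2^{-m}}(2|w|+1)\,p_w^2 . \tag{1.3}$$

Here $|w|$ is the length of $w$, and $\exp(-\varepsilon/0):=0$. Condition (1.3) has the form of Prokhorov's criterion for the strong law of large numbers [12]. It can fail even when (1.2) holds with $p=2$.

The proof in [4] groups prefixes by length and applies the triangle inequality across lengths. We instead group them by the dyadic size of $p_w$. Each group splits into independent chains, and different groups contribute mainly on different time scales. This permits squares to be added.

*Outline of the paper.* Section 2 collects background and proves a lemma on chains of prefixes. Section 3 treats convergence in distribution and in $L^p$, and Section 4 treats almost sure convergence, both in continuous time. Section 5 transfers the results to discrete time with no change in the hypotheses.

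## 2. Background and preliminaries

Throughout, $c$ denotes a finite positive constant that may change from line to line. It may depend on the exponents $p$ and $\theta$, but not on the source.

### 2.1. Probabilistic source models for the keys

The alphabet $\Sigma$ is totally ordered and is finite or countably infinite. The source is any probability measure $\mu$ on $\Sigma^\infty$ without atoms, so that $q_k\to0$. Keys are ordered lexicographically.

For a *prefix* (finite string) $w$, let $[w]$ be the set of infinite strings beginning with $w$. Thus $p_w=\mu([w])$. When working with $\mu$, we discard prefixes with $p_w=0$. Write $u\preceq w$ if $u$ is an initial segment of $w$, and call $u,w$ *comparable* if $u\preceq w$ or $w\preceq u$.

Let $N_w(t)$ be the number of keys in $[w]$ that have arrived by time $t$. Let $S_w(t)$ be the number of key comparisons between such keys. The cost of a key comparison equals the number of common prefixes of the two keys, the empty one included. Hence, as in [4, 5],
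$$S(t)=\sum_wS_w(t). \tag{2.1}$$

Two keys are compared exactly when one of them is the earliest key in the closed interval they span. Since $[w]$ is an interval, $S_w(t)$ is the number of key comparisons made by QuickSort on the keys in $[w]$ alone. These keys arrive as a Poisson stream of rate $p_w$, and the streams of pairwise incomparable prefixes are independent.

Continuous-time martingales always refer to the filtration $(\mathcal F_t)$ generated by all keys and arrival times up to time $t$.

### 2.2. Known results for the number of key comparisons

With $H_n$ the $n$th harmonic number, the classical formula for the mean is
$$\kappa_n:=\mathbf EK_n=2(n+1)H_n-4n,\qquad\text{whence}\quad\kappa_{n+1}-2\kappa_n+\kappa_{n-1}=\frac2{n+1}. \tag{2.2}$$

**Lemma 2.1** (Régnier [13]). *The sequence $R_n:=(K_n-\kappa_n)/(n+1)$ is a martingale. It converges almost surely and in every $L^p$, $p<\infty$, to a centered random variable $T$.*

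Let $T_w$ be this limit for the subsequence of keys in $[w]$, and put $Y_w:=p_wT_w$. Then
$$t^{-1}\bigl(S_w(t)-\kappa_{N_w(t)}\bigr)\to Y_w\quad\text{almost surely}. \tag{2.3}$$

### 2.3. Basic probability tools

Besides Doob's maximal inequality, we use the following standard results. Here $2\le p<\infty$.

**(T1)** Martingale differences $\xi_i$ satisfy $\|\sum\xi_i\|_p^2\le c\sum\|\xi_i\|_p^2$. This is Burkholder's inequality [3] followed by Minkowski's.

**(T2)** Independent centered $\xi_i$ satisfy $\mathbf E|\sum\xi_i|^p\le c\sum\mathbf E|\xi_i|^p+c(\sum\mathbf E\xi_i^2)^{p/2}$ (Rosenthal [14]).

**(T3)** A martingale $M$ with $M(0)=0$ and quadratic variation $[M]$ satisfies $\mathbf E\sup_{s\le t}|M(s)|^p\le c\,\mathbf E[M]_t^{p/2}$ (Burkholder–Davis–Gundy; see [11]).

**(T4)** Suppose that $u_j\ge0$, $\sum u_j<\infty$, and $\mathbf E|Z_m-Z_l|^4\le(\sum_{l\le j<m}u_j)^2$ for all $l<m$. Then $Z_m$ converges almost surely. Indeed, [1, Theorem 10.2] gives $\mathbf P(\sup_{m>l}|Z_m-Z_l|>x)\le cx^{-4}(\sum_{j\ge l}u_j)^2$.

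**(T5)** Let $M$ be a square-integrable martingale with $M(0)=0$, jumps bounded in absolute value by $a$, and predictable variation $\langle M\rangle$. Then
$$\mathbf P\Bigl(\sup_{s\le t}|M(s)|>x,\ \langle M\rangle_t\le V\Bigr)\le2\exp\Bigl(-\frac{x^2}{2(V+ax)}\Bigr).$$
This is Freedman's inequality [8] in continuous time; see [18].

We now set up our main tool. Let $\nu$ be a finite measure on $\Sigma^\infty$, write $\nu_w:=\nu([w])$, and let $F$ be a set of prefixes with $\nu_w>0$. Define
$$\mathcal E_\nu(F):=\sum_{u,w\in F}\nu([u]\cap[w])^2=\sum_{w\in F}(2d_F(w)-1)\,\nu_w^2,\qquad d_F(w):=\#\{u\in F:u\preceq w\}. \tag{2.4}$$
For $j\in\mathbb Z$, let $F_j:=\{w\in F:2^{-j-1}<\nu_w\le2^{-j}\}$. We assume that each $F_j$ is finite. This is automatic for $\nu=\mu$, because $q_k\to0$.

A member of $F_j$ cannot have two incomparable extensions in $F_j$, since its mass would then exceed $2^{-j}$. Comparability is therefore an equivalence relation on $F_j$. We call its classes *chains*, and we call the shortest member of a chain its *top*. Distinct chains of $F_j$ have incomparable tops. Put
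$$e_j:=4^{-j}\sum_{\text{chains }\Gamma\text{ of }F_j}(\#\Gamma)^2,\qquad\mathcal E_{ij}:=\sum_{u\in F_i,\,w\in F_j}\nu([u]\cap[w])^2,\qquad\rho(x):=\min(x,1/x).$$

Call a family of random variables $(\xi_w)_{w\in F}$ *local* if the subfamilies $(\xi_w)_{w\succeq u}$ are independent as $u$ ranges over any set of pairwise incomparable prefixes.

**Lemma 2.2.** *(a) We have $e_j/4\le\mathcal E_{jj}\le e_j$ and $\mathcal E_{ij}\le\sqrt2\,2^{-|i-j|/2}\sqrt{e_ie_j}$. Consequently*
$$\tfrac14\sum_je_j\le\mathcal E_\nu(F)\le9\sum_je_j .$$

*(b) Let $p\ge2$ and $0<\theta\le1$, and put $\eta_m:=\sum_j2^{-\theta|m-j|}\sqrt{e_j}$. Then $\sum_{m\in\mathbb Z}\eta_m^2\le c\,\mathcal E_\nu(F)$. If a local family of centered variables satisfies $\|\xi_w\|_p\le\nu_w\,\rho(2^m\nu_w)^\theta$ for all $w\in F$, then*
$$\Bigl\|\sum_{w\in F}\xi_w\Bigr\|_p\le c\,\eta_m .$$

*Proof.* (a) Two members of $F_j$ contribute between $4^{-j-1}$ and $4^{-j}$ to $\mathcal E_{jj}$ if they lie in the same chain, and nothing otherwise.

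Let $i<j$. Say that a chain $\Gamma'$ of $F_j$ is *below* a chain $\Gamma$ of $F_i$ if the top of $\Gamma'$ extends the top of $\Gamma$. Only such pairs of chains contribute to $\mathcal E_{ij}$. Each $\Gamma'$ is below at most one $\Gamma$. By comparison of masses, at most $2^{j-i+1}$ chains are below a given $\Gamma$. The Cauchy–Schwarz inequality gives
$$\mathcal E_{ij}\le4^{-j}\sum_{\Gamma'\text{ below }\Gamma}\#\Gamma\cdot\#\Gamma'\le4^{-j}\bigl(2^{j-i+1}4^ie_i\bigr)^{1/2}\bigl(4^je_j\bigr)^{1/2}=\sqrt2\,2^{-(j-i)/2}\sqrt{e_ie_j}.$$
Now sum over $i$ and $j$, using $2\sqrt{e_ie_j}\le e_i+e_j$.

(b) The first claim follows from (a) and Young's convolution inequality. For $w\in F_j$ we have $\|\xi_w\|_p\le2\cdot2^{-j}2^{-\theta|m-j|}$. Apply the triangle inequality within each chain, and (T1) to the independent sums over the different chains. This gives $\|\sum_{w\in F_j}\xi_w\|_p\le c\,2^{-\theta|m-j|}\sqrt{e_j}$. Sum over $j$. ∎

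We apply (b) to sums over subsets of $F$ by setting the other $\xi_w$ equal to zero. In every application, $\xi_w$ depends only on the keys in $[w]$ and their arrival times, so locality is automatic.

## 3. Main results (in continuous time): convergence in distribution and in $L^p$

**Theorem 3.1.** *Consider any source without atoms.*

*(i) If $\mathbf EC^2<\infty$, then $Y(t)\to Y$ in $L^2$, where $Y$ is a centered function of the key sequence. For every $p\in[2,\infty)$,*
$$c^{-1}\|C\|_2\le\|Y\|_2\le\|Y\|_p\le c\,\|C\|_2, \tag{3.1}$$
*with $c$ depending only on $p$.*

*(ii) For $p\in[1,\infty)$, $Y(t)$ converges in $L^p$ if and only if $\mathbf EC^{\max(p,2)}<\infty$.*

*(iii) There is an absolute constant $\delta>0$ such that, if $\mathbf EC^2=\infty$, then for every real function $a(\cdot)$ and every $\lambda<\infty$,*
$$\liminf_{t\to\infty}\mathbf P\bigl(|S(t)-a(t)|>\lambda t\bigr)\ge\delta .$$

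*In particular, $Y(t)$ converges in distribution if and only if $\mathbf EC^2<\infty$.*

**Remark 3.2.** (a) Minkowski's inequality gives $\|C\|_p\le\sum_kq_k^{1/p}$, so (1.2) implies $\mathbf EC^p<\infty$. The converse fails for every $p\ge2$. A source with independent symbols, each either a fair bit or the constant $0$, can be arranged to have $q_k\asymp(k\ln k)^{-p}$.

(b) The limit $Y$ has moments of every order even when $Y(t)$ has no finite moment of order greater than two.

(c) Consider the intermittent source of exponent $\gamma$ on $r\ge2$ symbols [4, 17]. Its keys are concatenations of i.i.d. blocks, each a possibly empty run of a special symbol followed by one other symbol. The block lengths satisfy $\mathbf P(B_i>k)=r^{-1}k^{-\gamma}$ for $k\ge1$. For two keys, $C=\sum_{i\le G}\min(B_i,B_i')$, where the geometric stopping time $G$ is the first index at which their blocks differ. Hence $\mathbf EC^p<\infty$ if and only if $p<2\gamma$. A limiting distribution therefore exists exactly when $\gamma>1$. By Corollary 4.2, the convergence is then almost sure.

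We prepare for the proof with three results. The first determines the size of the fluctuations for an arbitrary fixed input. Its lower bound is a quantitative form of the correlation inequality of Bindjeme and Fill [2], who applied Chebyshev's association inequality to the same function $\tau_b$ that appears below.

**Proposition 3.3.** *Let a fixed finite set of distinct keys arrive in uniformly random order. Let $\nu$ be its counting measure, and let $S_w$ count the key comparisons within $[w]$. For any set $F$ of prefixes with $\nu_w\ge3$ and any $p\ge2$, the sum $Z:=\sum_{w\in F}(S_w-\kappa_{\nu_w})$ satisfies*
$$c^{-1}\mathcal E_\nu(F)\le\|Z\|_2^2\le\|Z\|_p^2\le c\,\mathcal E_\nu(F).$$

*Proof.* First consider QuickSort on $b$ keys, and reveal the keys in order of arrival. Just before it is revealed, the $i$th key lies in a maximal run of unrevealed keys that are consecutive in sorted order. Let $L_i$ be the size of this run and $J_i$ the rank of the key in it. The $i$th key is the pivot of exactly this run. Thus the Doob martingale of $K_b$ has increments
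$$D_i=\tau_{L_i}(J_i),\qquad\text{where}\quad\tau_b(j):=b-1+\kappa_{j-1}+\kappa_{b-j}-\kappa_b\quad(1\le j\le b).$$
The function $\tau_b$ has average zero and is symmetric about $(b+1)/2$. Since $\kappa_b=2b\ln b+O(b)$, we have $|\tau_b|\le cb$. By (2.2),
$$\tau_b(j+1)-2\tau_b(j)+\tau_b(j-1)=\frac2j+\frac2{b+1-j}\ge\frac8{b+1},\qquad1<j<b. \tag{3.2}$$

*Upper bound.* Given the $i$th key, any specified $l$ other keys all arrive after it with probability at most $(1-l/b)^{i-1}\le e^{-l(i-1)/b}$. Applying this on each side of the $i$th key gives $\|L_i\|_p\le cb/i$. By (T1),
$$\Bigl\|\sum_{i\le k}D_i\Bigr\|_p\le cb,\qquad\Bigl\|\sum_{i>k}D_i\Bigr\|_p\le\frac{cb}{\sqrt{k+1}}. \tag{3.3}$$

Generate the order of the whole input by i.i.d. uniform arrival times in $(0,1)$. Let $\mathcal G_s$ record the arrivals up to time $s$. Fix $w$, put $b=\nu_w$, and let $D_i$ refer to the keys in $[w]$. Then
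$$\mathbf E[S_w\mid\mathcal G_s]=\kappa_b+\sum_{i\le B}D_i,$$
where $B$ is Binomial$(b,s)$ and independent of the order. We have $\mathbf P(B\ge1)\le bs$ and $\mathbf E(B+1)^{-p/2}\le\mathbf E(B+1)^{-1}\le1/(bs)$. Hence (3.3) gives
$$\bigl\|\mathbf E[S_w\mid\mathcal G_s]-\kappa_b\bigr\|_p\le cb\,(bs)^{1/p},\qquad\bigl\|S_w-\mathbf E[S_w\mid\mathcal G_s]\bigr\|_p\le cb\,(bs)^{-1/p}.$$

For each integer $m\le0$, the variables $\xi_{w,m}:=\mathbf E[S_w\mid\mathcal G_{2^m}]-\mathbf E[S_w\mid\mathcal G_{2^{m-1}}]$ therefore form a centered local family with $\|\xi_{w,m}\|_p\le c\,\nu_w\rho(2^m\nu_w)^{1/p}$. The sums $\sum_{w\in F}\xi_{w,m}$ are martingale differences in $m$, and they add up to $Z$. By (T1) and Lemma 2.2(b) with $\theta=1/p$,
$$\|Z\|_p^2\le c\sum_m\eta_m^2\le c\,\mathcal E_\nu(F).$$

*Lower bound.* Let $u\preceq w$ be in $F$, and put $a=\nu_u$ and $b=\nu_w$. Reveal the whole input one key at a time. Then $\operatorname{Cov}(S_u,S_w)$ is the sum of the expected products of the increments of the two Doob martingales. A product vanishes unless the new key is in $[w]$.

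Condition on the past and on the run within $[w]$ containing the new key. Let this run have size $b'$. It sits, with some offset $l$, inside a run within $[u]$ of size $a'\le a$. The two increments are $\tau_{a'}(l+J)$ and $\tau_{b'}(J)$, with $J$ uniform on $\{1,\ldots,b'\}$. By the symmetry of $\tau_{b'}$, their expected product equals $\operatorname{Cov}(f(J),\tau_{b'}(J))$, where
$$f(j):=\tfrac12\bigl[\tau_{a'}(l+j)+\tau_{a'}(l+b'+1-j)\bigr].$$

Put $W:=(J-\frac{b'+1}2)^2$. By (3.2), both $f(J)-\frac4{a'+1}W$ and $\tau_{b'}(J)-\frac4{b'+1}W$ are symmetric convex functions of $J$. They are thus nondecreasing functions of $W$. Any two nondecreasing functions of $W$ are nonnegatively correlated, so
$$\operatorname{Cov}(f(J),\tau_{b'}(J))\ge\frac{16\operatorname{Var}W}{(a'+1)(b'+1)}=\frac{4(b'-1)(b'^2-4)}{45(a'+1)}\ge0 .$$
Here we used $\operatorname{Var}W=(b'^2-1)(b'^2-4)/180$.

When the first key in $[w]$ arrives, $b'=b$. Hence
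$$\operatorname{Cov}(S_u,S_w)\ge\frac{4(b-1)(b^2-4)}{45(a+1)}.$$
If $u$ and $w$ lie in the same chain, then $a+1\le2b$. Since $b\ge3$, the covariance is then at least $b^2/61$. Incomparable prefixes give independent variables. So $\operatorname{Var}Z\ge\frac1{61}\sum_j\mathcal E_{jj}$, and Lemma 2.2(a) completes the proof. ∎

The second result concerns key comparisons only. Define
$$A_n:=\mathbf E[K_{n+1}-K_n\mid X_1,\ldots,X_n],\qquad A(t):=A_{N(t)},\qquad M(t):=K(t)-\int_0^tA(s)\,ds .$$
Then $0\le A(t)\le N(t)$, and $M$ is a martingale.

**Lemma 3.4.** *We have $\mathbf EA(t)\le2\ln(1+t)$. For every $p\ge2$,*
$$\|M(t)\|_p\le ct^{3/4}\quad(t\ge1),\qquad\|A(t)-\mathbf EA(t)-T\|_p\le ct^{-1/4}\quad(t>0).$$

*Proof.* The first $n$ keys leave $n+1$ gaps. Let $h_k$, $0\le k\le n$, be the number of comparisons involving a new key that falls in gap $k$. This is the sum of the numbers of records in two uniform permutations, of lengths $k$ and $n-k$. A record count is a sum of independent Bernoulli$(1/i)$ variables, so $\|h_k\|_p\le c\ln(n+2)$. The gap containing $X_{n+1}$ is uniform and independent of the relative order of the earlier keys. So the same bound holds for $I_{n+1}:=K_{n+1}-K_n$.

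Since $[M]_t=\sum_{i\le N(t)}I_i^2$, conditioning on $N(t)$ and using (T3) gives, for $t\ge1$,
$$\|M(t)\|_p^2\le c\,\|N(t)\ln^2(N(t)+2)\|_{p/2}\le ct^{3/2}.$$

An insertion replaces one value $h$ by two values $h+1$, so $\sum_kh_k=K_n+2n$. By (2.2), the average $\bar h$ of the $h_k$ satisfies
$$\bar h=R_n+2H_{n+1}-2,\qquad R_{n+1}-R_n=\frac{I_{n+1}-\bar h}{n+2}.$$
Lemma 2.1 and (T1) now give $\|R_n-T\|_p\le c(n+1)^{-1/4}$.

Next, $A_n=\sum_k\ell_kh_k$, where $\ell_k$ is the $\mu$-measure of gap $k$. The vector $(\ell_k)$ consists of uniform spacings and is independent of $(h_k)$. Represent it as $\ell_k=\zeta_k/\zeta$, with i.i.d. standard exponentials $\zeta_k$ and $\zeta=\sum\zeta_k$. Then $\zeta$ is independent of $((\ell_k),(h_k))$, and
$$\zeta\,(A_n-\bar h)=\sum_k(h_k-\bar h)(\zeta_k-1).$$
Since $\|\zeta\|_p\ge n+1$, (T1) gives $\|A_n-\bar h\|_p\le c(n+1)^{-1/2}\ln(n+2)$. Altogether,
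$$\|A_n-(2H_{n+1}-2)-T\|_p\le c(n+1)^{-1/4}. \tag{3.4}$$

Write $N$ for $N(t)$. We have $\mathbf EA(t)=\mathbf E(2H_{N+1}-2)\le2\,\mathbf E\ln(N+1)\le2\ln(1+t)$. For positive integers $r$, $\mathbf E(N+1)^{-r}\le r!\,t^{-r}$. So (3.4) remains true with $N$ in place of $n$ on the left and $ct^{-1/4}$ on the right. Finally, with $N'$ an independent copy of $N$,
$$\|H_{N+1}-\mathbf EH_{N+1}\|_p\le\|H_{N+1}-H_{N'+1}\|_p\le2\|N-N'\|_{2p}\,\|(N+1)^{-1}\|_{2p}\le c\min(1,t^{-1/2}).$$
The last assertion follows. ∎

Applying this decomposition to the keys in $[w]$, we write $S_w(t)=M_w(t)+\int_0^tA_w(s)\,ds$. Here $M_w$ is a martingale, and
$$\bigl(N_w(t),M_w(t),A_w(t),Y_w\bigr)\overset{\mathcal L}=\bigl(N(p_wt),M(p_wt),p_wA(p_wt),p_wT\bigr). \tag{3.5}$$

**Notation for the rest of the paper.** We write $\mathcal E:=\mathcal E_\mu$. The symbols $F_j$, $e_j$, $\mathcal E_{ij}$ and $\eta_m$ now refer to $\nu=\mu$, to the set $\Sigma^*$ of all prefixes, and to $\theta=1/4$. By (1.1) and (2.4), $\mathcal E(\Sigma^*)=\sum_k(2k+1)q_k=\mathbf EC^2$. Lemma 2.2 therefore gives
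$$\sum_je_j+\sum_m\eta_m^2\le c\,\mathbf EC^2. \tag{3.6}$$
Given $m\ge0$, call $w$ *heavy* if $p_w>2^{-m}$ and *light* otherwise. Let $\mathcal H_m=\bigcup_{j<m}F_j$ be the finite set of heavy prefixes, and put $Y^{(m)}:=\sum_{w\in\mathcal H_m}Y_w$.

**Lemma 3.5.** *Assume $\mathbf EC^2<\infty$. Then $Y^{(m)}$ converges to a centered random variable $Y$ satisfying (3.1), and*
$$\sup_{2^m\le t\le2^{m+1}}\Bigl|\frac1t\sum_{w\in\mathcal H_m}\bigl(S_w(t)-\mathbf ES_w(t)\bigr)-Y\Bigr|\to0 .$$
*Both convergences hold almost surely and in every $L^p$, $p<\infty$.*

*Proof.* Let $F$ be a finite set of prefixes. Condition on the unordered set of keys present at time $t$, and let $\nu^t$ be its counting measure. Apply Proposition 3.3 to $F(t):=\{w\in F:N_w(t)\ge3\}$, noting that $S_w(t)=\kappa_{N_w(t)}$ when $N_w(t)\le2$.

As $t\to\infty$, $t^{-2}\mathcal E_{\nu^t}(F(t))\to\mathcal E(F)$ with all moments. So the sum over $w\in F$ of the left side of (2.3) is bounded in every $L^p$, and its moments converge. We obtain
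$$c^{-1}\mathcal E(F)\le\Bigl\|\sum_{w\in F}Y_w\Bigr\|_2^2\le\Bigl\|\sum_{w\in F}Y_w\Bigr\|_p^2\le c\,\mathcal E(F). \tag{3.7}$$

By (3.7) and Lemma 2.2(a), $\|Y^{(m)}-Y^{(l)}\|_p^2\le c\sum_{l\le j<m}e_j$. In view of (3.6), $Y^{(m)}$ converges in every $L^p$, and by (T4) it converges almost surely. Taking $F=\mathcal H_m$ in (3.7) and letting $m\to\infty$ gives (3.1).

Next,
$$\sum_{w\in\mathcal H_m}\bigl(S_w(t)-\mathbf ES_w(t)\bigr)-tY^{(m)}=\sum_{w\in\mathcal H_m}M_w(t)+\int_0^t\sum_{w\in\mathcal H_m}\bigl(A_w(s)-\mathbf EA_w(s)-Y_w\bigr)\,ds. \tag{3.8}$$
For heavy $w$, Lemma 3.4 and (3.5) give
$$\|2^{-m}M_w(2^{m+1})\|_p\le c\,p_w(2^mp_w)^{-1/4},$$
$$\|A_w(s)-\mathbf EA_w(s)-Y_w\|_p\le c\,(2^m/s)^{1/4}\,p_w(2^mp_w)^{-1/4}.$$
Apply Lemma 2.2(b) to both sums on the right of (3.8). Then use Doob's inequality for the martingale and Minkowski's inequality for the integral. It follows that $2^{-m}$ times the supremum of the absolute value of (3.8) over $t\le2^{m+1}$ has $L^p$-norm at most $c\eta_m$. Since $\sum\eta_m^2<\infty$, this quantity tends to zero in $L^p$ and almost surely. ∎

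**Proof of Theorem 3.1.** *Sufficiency.* Let $p\ge2$ and $\mathbf EC^p<\infty$, and let $2^m\le t\le2^{m+1}$. By (2.1) and Lemma 3.5, it remains to show that the centered contribution of the light prefixes is $o(t)$ in $L^p$.

Let $u$ range over the minimal light prefixes. These are pairwise incomparable, so the variables $V_u:=\sum_{w\succeq u}S_w(t)$ are independent. Let $C_m$ be the number of light common prefixes of $X_1$ and $X_2$. Then $C_m\le C$ and $C_m\to0$ almost surely, so $\mathbf EC_m^p\to0$.

The variable $V_u$ is at most the sum, over all pairs of keys present in $[u]$, of the number of light common prefixes of the pair. Condition on $N_u(t)$ and apply Minkowski's inequality. Since $N_u(t)$ is Poisson with mean $tp_u\le2$,
$$\mathbf EV_u^p\le\mathbf E\binom{N_u(t)}2^{p}\;\mathbf E\bigl[C_m^p\mid X_1,X_2\in[u]\bigr]\le c\,t^2p_u^2\,\mathbf E\bigl[C_m^p\mid X_1,X_2\in[u]\bigr].$$
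Thus $\sum_u\mathbf EV_u^p\le ct^2\mathbf EC_m^p$, and likewise with $2$ in place of $p$. By (T2),
$$t^{-p}\,\mathbf E\Bigl|\sum_u(V_u-\mathbf EV_u)\Bigr|^p\le ct^{2-p}\mathbf EC_m^p+c\,(\mathbf EC_m^2)^{p/2}\to0 .$$
This proves (i) and the sufficiency in (ii).

*Necessity.* Suppose $\mathbf EC^2=\infty$. Let $\nu^t$ again be the counting measure of the keys present at time $t$, and put
$$\mathcal E_t^*:=\mathcal E_{\nu^t}(\{w:N_w(t)\ge3\})=\sum_{w:\,N_w(t)\ge3}(2|w|+1)N_w(t)^2 .$$
The strong law and Fatou's lemma give $t^{-2}\mathcal E_t^*\to\infty$ almost surely.

Let $S'(t)$ be the cost of sorting the same keys in an independent uniformly random order. By Proposition 3.3, conditionally on $\nu^t$, the difference $S(t)-S'(t)$ has second moment at least $c^{-1}\mathcal E_t^*$ and fourth moment at most $c(\mathcal E_t^*)^2$. The Paley–Zygmund inequality yields an absolute $\delta>0$ such that
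$$\mathbf P\bigl(|S(t)-S'(t)|^2\ge\delta\,\mathcal E_t^*\bigm|\nu^t\bigr)\ge2\delta .$$
Hence $\liminf_t\mathbf P(|S(t)-S'(t)|>2\lambda t)\ge2\delta$ for every $\lambda$. Since $S(t)$ and $S'(t)$ have the same law, (iii) follows.

Finally, convergence in $L^p$ implies tightness, and so $\mathbf EC^2<\infty$ by (iii). It also requires $S(t)\in L^p$ for large $t$. As $S(t)\ge C\,\mathbf 1(N(t)\ge2)$, this forces $\mathbf EC^p<\infty$. ∎

## 4. Almost sure convergence (in continuous time)

By Theorem 3.1(iii), almost sure convergence requires $\mathbf EC^2<\infty$. The next theorem therefore answers Fill's question for every source.

**Theorem 4.1.** *Assume $\mathbf EC^2<\infty$. If (1.3) holds, then $Y(t)\to Y$ almost surely. If (1.3) fails, then with probability one $Y(t)$ has no limit.*

**Corollary 4.2.** *(a) If $\mathbf E[C^2\ln\ln(C+2)]<\infty$, then $Y(t)\to Y$ almost surely. In particular, this holds if (1.2) holds for some $p>2$, and hence for every nondegenerate memoryless source.*

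*(b) Let $\psi\ge0$ satisfy $\psi(k)=o(\ln\ln k)$. There is a binary source that satisfies $\mathbf E[C^2\psi(C)]<\infty$ and (1.2) with $p=2$, but for which $Y(t)$ almost surely has no limit.*

**Proof of Theorem 4.1.** Call a sequence of processes $Z_m(\cdot)$ *negligible* if $\sup_{t\le2^{m+1}}|Z_m(t)|\to0$ almost surely. By Lemma 3.5, only the light prefixes need attention. Steps 1–3 reduce their contribution to a martingale with small jumps. Step 4 shows that its predictable variation is essentially of order $v_m$. Steps 5 and 6 prove the two assertions.

*Step 1: very long prefixes.* The probability that two keys present at time $2^{m+1}$ share a prefix of length $2^m$ is at most $2\cdot4^mq_{2^m}$. This is summable in $m$, because $q_k$ is nonincreasing and $\sum kq_k<\infty$. Also $\mathbf ES_w(t)\le(p_wt)^2/2$, so
$$2^{-m}\sum_{|w|\ge2^m}\mathbf ES_w(2^{m+1})\le2\sum_{k\ge2^m}kq_k\to0 .$$
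Hence the sum of $2^{-m}(S_w-\mathbf ES_w)$ over light $w$ with $|w|\ge2^m$ is negligible. The remaining light prefixes form the set
$$\mathcal A_m:=\{w:|w|<2^m,\ p_w\le2^{-m}\}.$$

*Step 2: a simpler martingale.* Define the martingales
$$\widetilde M_w(t):=(N_w(t)-1)^+-p_w\int_0^t\mathbf 1(N_w(s)\ge1)\,ds,\qquad Z_F:=2^{-m}\sum_{w\in F}\widetilde M_w\quad(F\subseteq\mathcal A_m).$$
Then
$$S_w(t)-\mathbf ES_w(t)-\widetilde M_w(t)=(M_w-\widetilde M_w)(t)+\int_0^t\bigl(A_w(s)-\mathbf EA_w(s)\bigr)\,ds. \tag{4.1}$$

Fix $w\in\mathcal A_m$, and put $\lambda:=2^{m+1}p_w\le2$ and $N_*:=N_w(2^{m+1})$. We have $K_n=(n-1)^+$ for $n\le2$, and $0\le A_w\le p_wN_w$. Therefore
$$|(M_w-\widetilde M_w)(2^{m+1})|\le N_*^2\,\mathbf 1(N_*\ge3)+\lambda N_* ,$$
and the right side has $L^2$-norm at most $c\lambda^{3/2}$. So both $2^{-m}(M_w-\widetilde M_w)(2^{m+1})$ and $A_w(s)-\mathbf EA_w(s)$, for $s\le2^{m+1}$, have $L^2$-norm at most $cp_w(2^mp_w)^{1/2}\le cp_w\rho(2^mp_w)^{1/4}$.

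The argument used for (3.8) now shows that $2^{-m}$ times the sum of (4.1) over $\mathcal A_m$ is negligible. It remains to study $Z_{\mathcal A_m}$.

When a key $x$ arrives at time $s$, the martingale $Z_F$ jumps by
$$2^{-m}\,\#\{w\in F:x\in[w],\ N_w(s-)\ge1\}. \tag{4.2}$$
Square this and integrate against $\mu(dx)$, noting that $N_w\ge1$ implies $N_u\ge1$ for $u\preceq w$. This gives
$$\langle Z_F\rangle_t=2^{-m}\int_0^tQ_F(s)\,ds,\qquad Q_F(s):=2^{-m}\sum_{w\in F}(2d_F(w)-1)\,p_w\,\mathbf 1(N_w(s)\ge1). \tag{4.3}$$
The process $Q_F$ is nondecreasing.

For $2^m\le s\le2^{m+1}$ and $w\in\mathcal A_m$, the probability $\mathbf P(N_w(s)\ge1)$ lies between $2^{m-1}p_w$ and $2^{m+1}p_w$. Since $d_F(w)\le2^m$, the $w$th term of $Q_F(s)$, once centered, has $L^4$-norm at most $cp_w(2^mp_w)^{1/4}$. By (2.4) and Lemma 2.2(b), for these $s$,
$$\tfrac12\mathcal E(F)\le\mathbf EQ_F(s)\le2\mathcal E(F),\qquad\|Q_F(s)-\mathbf EQ_F(s)\|_4\le c\eta_m. \tag{4.4}$$

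*Step 3: moderately long prefixes.* Put
$$g_m:=2^{-m}\sum_{k<2^m}(k+1)^2q_k,\qquad a_m:=(g_m+\eta_m^2)^{1/4}.$$
We have $\sum_mg_m\le2\sum_k(k+1)q_k<\infty$, and hence
$$\sum_ma_m^4<\infty. \tag{4.5}$$
Split $\mathcal A_m$ into $\mathcal B_m:=\{w\in\mathcal A_m:|w|+1\le a_m2^m\}$ and $\mathcal D_m:=\mathcal A_m\setminus\mathcal B_m$. Then
$$\mathcal E(\mathcal D_m)\le\sum_{w\in\mathcal D_m}(2|w|+1)p_w^2\le2g_m/a_m\le2a_m^3. \tag{4.6}$$

Write $Z=Z_{\mathcal D_m}$, and evaluate its variations at time $2^{m+1}$. By (4.3), (4.4) and (4.6), $\mathbf E\langle Z\rangle^2\le c(a_m^6+\eta_m^2)$.

Let $C_{ij}$ be the cost of comparing $X_i$ with $X_j$. By (4.2), the jump caused by $X_j$ is at most $2^{-m}\max_{i<j}\min(C_{ij},2^m)$. Summing over pairs of keys gives
$$\mathbf E\sum_{s\le2^{m+1}}|\Delta Z(s)|^4\le2^{-4m}\cdot2\cdot4^m\,\mathbf E\min(C,2^m)^4\le8\cdot4^{-m}\sum_{k<2^m}(k+1)^3q_k\le8g_m .$$
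Since $\langle Z\rangle$ is continuous, the martingale $[Z]-\langle Z\rangle$ has quadratic variation $\sum|\Delta Z|^4$. By (T3),
$$\mathbf E\sup_{t\le2^{m+1}}|Z(t)|^4\le c\,\mathbf E[Z]^2\le c\,(a_m^6+\eta_m^2+g_m).$$
This is summable, so $Z_{\mathcal D_m}$ is negligible.

Combining Lemma 3.5 with Steps 1–3, we have, outside a null set,
$$Y(t)\to Y\quad\Longleftrightarrow\quad\sup_{2^m\le t\le2^{m+1}}|Z_{\mathcal B_m}(t)|\to0. \tag{4.7}$$

*Step 4: the remaining martingale.* By (4.2), the jumps of $Z_{\mathcal B_m}$ are at most $a_m$. For $w\in\mathcal B_m$, the number $|w|+1-d_{\mathcal B_m}(w)$ counts the heavy prefixes of $w$. By (4.6) and Lemma 2.2(a), for all large $m$,
$$0\le v_m-\mathcal E(\mathcal B_m)\le2a_m^3+2\sum_{i<m\le j}\mathcal E_{ij}\le2a_m^3+2\sqrt2\,\eta_m^2\le a_m .$$
By (4.4), for $s\in\{2^m,2^{m+1}\}$, the probability that $Q_{\mathcal B_m}(s)$ differs from its mean by more than $a_m$ is at most $c\eta_m^4/a_m^4\le ca_m^4$. Thus, almost surely, for all large $m$,
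$$\tfrac12v_m-2a_m\le Q_{\mathcal B_m}(2^m)\le Q_{\mathcal B_m}(2^{m+1})\le2v_m+a_m. \tag{4.8}$$

*Step 5: convergence.* Assume (1.3), and fix $x\in(0,1]$. By (4.3) and (4.8), almost surely $\langle Z_{\mathcal B_m}\rangle_{2^{m+1}}\le4v_m+2a_m$ for all large $m$. By (T5), the probability that this bound holds while $\sup_{t\le2^{m+1}}|Z_{\mathcal B_m}(t)|>x$ is at most
$$2\exp\Bigl(-\frac{x^2}{8v_m+6a_m}\Bigr)\le2\exp\Bigl(-\frac{x^2}{16v_m}\Bigr)+2\exp\Bigl(-\frac{x^2}{12a_m}\Bigr).$$
This is summable by (1.3) and (4.5). The Borel–Cantelli lemma and (4.7) give $Y(t)\to Y$ almost surely.

*Step 6: divergence.* Assume that $\sum_m\exp(-\varepsilon/v_m)=\infty$ for some $\varepsilon>0$. We may take $\varepsilon\le1$. By dominated convergence, $v_m\to0$. By (4.5), the indices with $v_m<8a_m$ contribute a finite amount to the series. So the series still diverges over
$$\mathcal M:=\{m:8a_m\le v_m\le\varepsilon/2\}.$$
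By (4.8), almost surely the $\mathcal F_{2^m}$-measurable event $\Omega_m:=\{Q_{\mathcal B_m}(2^m)\ge v_m/4\}$ occurs for all large $m\in\mathcal M$.

Fix $m\in\mathcal M$, work on $\Omega_m$, and put
$$k:=\Bigl\lfloor\frac\varepsilon{2v_m}\Bigr\rfloor,\qquad h:=\Bigl(\frac{v_m}{128k}\Bigr)^{1/2}.$$
Then $h\ge v_m/8\ge a_m$ and $kh\ge\sqrt{\varepsilon/512}$.

Starting at time $2^m$, run $k$ consecutive rounds. A round ends when $Z_{\mathcal B_m}$ has moved at least $h$ from its value at the start of the round, or after time $2^m/k$, whichever comes first. All rounds are over by time $2^{m+1}$.

The displacement $D$ in a round satisfies $|D|\le2h$. Conditionally on the history at the start of the round, let $\pi_+$, $\pi_-$ and $\pi_0$ be the probabilities of $D\ge h$, $D\le-h$ and $|D|<h$. In the last case the round lasts its full time, and by (4.3) the predictable variation grows by at least $v_m/(4k)=32h^2$. Optional stopping, applied to the conditional second and first moments of $D$, gives
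$$32h^2\pi_0\le4h^2,\qquad0\le2h\pi_+-h\pi_-+h\pi_0=h(3\pi_++2\pi_0-1).$$
Hence $\pi_0\le1/8$ and $\pi_+\ge1/4$.

It follows that, on $\Omega_m$ and conditionally on $\mathcal F_{2^m}$, the oscillation of $Z_{\mathcal B_m}$ over $[2^m,2^{m+1}]$ is at least $\sqrt{\varepsilon/512}$ with probability at least $4^{-k}\ge\exp(-\varepsilon/v_m)$. By Lévy's conditional Borel–Cantelli lemma, such oscillations almost surely occur for infinitely many $m$.

By (4.7), $Y(t)$ almost surely does not converge to $Y$. But by Theorem 3.1, it converges to $Y$ almost surely along some deterministic sequence of times. Hence it almost surely has no limit. ∎

**Proof of Corollary 4.2.** (a) The light prefixes of any one length satisfy $\sum p_w^2\le2^{-m}$. Therefore
$$v_m\le2^{-m}\sum_{k<2^{m/4}}(2k+1)+\sum_{k\ge2^{m/4}}(2k+1)q_k\le c\,2^{-m/2}+\mathbf E\bigl[C^2;\,C>2^{m/4}\bigr]=o(1/\ln m).$$
This implies (1.3).

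(b) For integers $4\le s_1<s_2<\cdots$, put $n_i:=2^{s_i}$ and $r_i:=2s_i+\lceil\log_2\ln s_i\rceil$. Then
$$\frac1{2\ln s_i}\le n_i^2\,2^{-r_i}\le\frac1{\ln s_i}. \tag{4.9}$$
Let the $s_i$ grow so fast that

- $r_i+n_1+\cdots+n_{i-1}<n_i$ for all $i$;
- $\sum_i(\ln s_i)^{-1/2}<\infty$;
- $\psi(k)\le2^{-i}\ln\ln k$ for all $k\ge n_i$.

Form a key from a string of fair bits by inserting, for each $i$, a block of $n_i$ zeros after the $r_i$th fair bit. Then
$$\sum_kq_k^{1/2}=\sum_{r\ge0}2^{-r/2}+\sum_in_i2^{-r_i/2}<\infty .$$

Let $G$ be the index of the first fair bit at which two keys differ, so that $\mathbf P(G>r)=2^{-r}$. On $\{G\le r_1\}$, the cost $C$ is bounded. On $\{r_i<G\le r_{i+1}\}$, we have $n_i\le C\le2n_i+(G-r_i)$. By (4.9), this event contributes at most $c\,2^{-i}2^{-r_i}n_i^2\ln s_i\le c\,2^{-i}$ to $\mathbf E[C^2\psi(C)]$. So that expectation is finite.

The prefixes ending in the $i$th inserted block have probability $2^{-r_i}$. They have $n_i$ different lengths, all less than $2n_i$, and there are $2^{r_i}$ of each length. Hence $v_m\ge n_i^22^{-r_i}\ge1/(2\ln s_i)$ for $s_i<m\le2s_i$. For every $i$, these indices contribute at least $1$ to the series in (1.3) with $\varepsilon=1/2$. The series diverges, and Theorem 4.1 applies. ∎

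## 5. Discrete time

No strengthening of the hypotheses is needed to de-Poissonize.

**Theorem 5.1.** *Theorems 3.1 and 4.1 and Corollary 4.2 remain true, with the same limit $Y$, when $t$, $S(t)$ and $Y(t)$ are replaced by $n$, $S_n$ and $Y_n$.*

*Proof.* The necessity part of the proof of Theorem 3.1 applies unchanged to the first $n$ keys.

For sufficiency, let $p\ge2$ and $\mathbf EC^p<\infty$. Put $\phi(t):=\mathbf ES(t)$ and $\Delta_n:=S_n-\phi(n)-nY$. Since $S_n$ is nondecreasing in $n$,
$$\Delta_n^+\,\mathbf 1(N(n)\ge n)\le n|Y(n)-Y|,\qquad\Delta_n^-\,\mathbf 1(N(n)\le n)\le n|Y(n)-Y| .$$
The variable $\Delta_n$ is a function of the keys, so it is independent of $N$. Both indicated events have probability tending to $1/2$. Theorem 3.1 therefore gives $\|\Delta_n\|_p=o(n)$. Taking expectations,
$$\mathbf ES_n=\phi(n)+o(n), \tag{5.1}$$
and so $Y_n\to Y$ in $L^p$.

For the almost sure statements, assume $\mathbf EC^2<\infty$. We claim that
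$$\phi(N(t))-\phi(t)=o(t)\quad\text{almost surely}. \tag{5.2}$$
By Lemma 3.4 and (3.5), $\phi$ is absolutely continuous, with density
$$\phi'(s)=\sum_w\mathbf EA_w(s)\le2\sum_wp_w\ln(1+p_ws).$$
The set $F_j$ has at most $2^{j+1}$ chains, so the Cauchy–Schwarz inequality gives $\#F_j\le2^{(3j+1)/2}\sqrt{e_j}$. Also $\ln(1+4x)\le cx^{1/2}\rho(x)^{1/4}$. Hence, for $s\le2^{m+2}$,
$$\phi'(s)\le c\sum_j2^{3j/2}\sqrt{e_j}\cdot2^{-j}\cdot2^{(m-j)/2}\,2^{-|m-j|/4}=c\,2^{m/2}\eta_m .$$

Almost surely $N(2^{m+1})\le2^{m+2}$ for all large $m$. For such $m$ and $2^m\le t\le2^{m+1}$,
$$\frac{|\phi(N(t))-\phi(t)|}t\le c\,\eta_m2^{-m/2}\sup_{s\le2^{m+1}}|N(s)-s| .$$
By Doob's inequality, the right side has second moment at most $c\eta_m^2$, which is summable by (3.6). This proves (5.2).

From (5.1), (5.2) and $N(t)/t\to1$, we obtain
$$t\,\bigl(Y(t)-Y\bigr)=N(t)\,\bigl(Y_{N(t)}-Y\bigr)+o(t)\quad\text{almost surely}.$$
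The process $N$ visits every positive integer. So, outside a null set, $Y_n\to Y$ if and only if $Y(t)\to Y$. Since a deterministic subsequence of $Y_n$ converges almost surely to $Y$, no other limit is possible. ∎
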